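# On the percolation of random geometric graphs built over sub-Poisson point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point patterns that are more regular than Poisson are widely expected to percolate more easily. Błaszczyszyn and Yogeshwaran made this precise using the directionally convex order, and refuted the resulting conjecture for processes more clustered than Poisson. We show that it also fails on the regular side. In every dimension $d\ge2$ we construct a stationary, isotropic, finitely dependent sub-Poisson process whose critical radius is strictly larger than that of the Poisson process of the same intensity. In all sufficiently high dimensions, the same inequality holds for the simple perturbed lattice and for a stationary determinantal process. Both proofs rest on the effect of repulsion on induced paths in the geometric graph.

## 1. Introduction

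Most of what is known about the connectivity of spatial networks concerns Poisson nodes, and a recurring question is what changes when the nodes attract or repel one another. For percolation there is a standard heuristic. Points that gather in clumps waste their connections inside the clumps, so clustering should delay the appearance of an infinite component and regularity should hasten it. This paper concerns the second half of the heuristic.

For a point process $\Phi$ on $\mathbb R^d$, let $G(\Phi,r)$ be the graph on $\Phi$ that joins two points when they are at distance at most $r$. Throughout, $\Pi$ is the Poisson process of unit intensity.

**Definition 1.1 (Critical radius).** The critical radius $r_c(\Phi)$ is the infimum of those $r$ for which $G(\Phi,r)$ has an infinite component with positive probability.

**Definition 1.2 (Sub-Poisson processes).** A function $f:\mathbb R^k\to\mathbb R$ is *directionally convex* if
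$$f(z+a+b)-f(z+a)-f(z+b)+f(z)\ge0$$
for all $z\in\mathbb R^k$ and $a,b\in[0,\infty)^k$. We write $\Phi\le_{dcx}\Psi$ if
$$\mathbb E f(\Phi(A_1),\dots,\Phi(A_k))\le \mathbb E f(\Psi(A_1),\dots,\Psi(A_k))$$
for all bounded Borel sets $A_i$ and all such $f$ for which the expectations exist. A process that lies below a homogeneous Poisson process in this order is *sub-Poisson*.

A sub-Poisson process has the same intensity as the Poisson process above it, but smaller void probabilities and factorial moments [6]. Błaszczyszyn and Yogeshwaran proposed that $r_c$ is increasing in this order, and supported the proposal with simulations of planar perturbed lattices [3, 4]. They also found a Cox process that lies above a Poisson process and has $r_c=0$ [4, 5]. That example does not touch the case which motivated the conjecture:
$$\text{does } \Phi\le_{dcx}\Pi \text{ imply } r_c(\Phi)\le r_c(\Pi)\,? \tag{1.1}$$

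On this side, [5] gives nontrivial upper and lower bounds on $r_c$ for all processes with smaller void probabilities and factorial moments than Poisson, including determinantal processes. Ghosh, Krishnapur and Peres [9] proved the existence of a phase transition, and uniqueness of the infinite component, for the Ginibre process and for Gaussian zeros. These results make no comparison with $r_c(\Pi)$ itself. To our knowledge, (1.1) has remained undecided, as have its analogues for perturbed lattices and determinantal processes. We answer all three negatively.

Our starting point is the method that Yogeshwaran and Adler [17] developed for the Betti numbers of random complexes. They express the mean number of induced copies of a fixed graph as an integral of joint intensities, and use negative association to factorize those intensities. Among their findings is that repulsion makes small connected subgraphs rarer. An infinite component contains induced paths of every length, so this effect works against percolation if it can be followed along arbitrarily long paths. In high dimensions we follow it directly. In a fixed dimension we design a repulsion that acts only on points of low degree, where it can break a path but cannot create one.

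Bounding critical values through paths or branching processes with local exclusions goes back to Hall [10]. Our fixed-dimension argument uses the differential inequality method of Aizenman and Grimmett [1], which was adapted to the continuum in [8].

### 1.1. Some notation

We write $B_x(r)$ for the closed ball, $\omega_d$ for the volume of the unit ball, and $r_0=\omega_d^{-1/d}$ for the radius of the ball of unit volume. By Stirling's formula,
$$r_0^2\sim \frac d{2\pi e},\qquad \frac{\omega_{d-1}}{\omega_d}\sim\sqrt{\frac d{2\pi}} .$$
The set of ordered $k$-tuples of distinct points of $\Phi$ is $\Phi^{(k)}$. A path is *induced* if no two of its nonconsecutive vertices are adjacent. Every shortest path is induced.

### 1.2. The main results

The first result settles (1.1) in every dimension in which Poisson percolation occurs.

**Theorem 1.3 (Every dimension).** *For each $d\ge2$ there is a simple point process $\Phi$ on $\mathbb R^d$, invariant under rigid motions and with a finite range of dependence, such that*
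$$\Phi\le_{dcx}\Pi\qquad\text{and}\qquad r_c(\Phi)>r_c(\Pi).$$

This process is built for the purpose. The second result shows that standard repulsive models, defined in Section 2.2, behave in the same way once the dimension is large.

**Theorem 1.4 (High dimensions).** *Fix $m\ge1$. Let $\Phi$ be either the perturbed lattice with $\mathrm{Bin}(m,1/m)$ points per cell, or the Fermi-sphere determinantal process. For all sufficiently large $d$,*
$$\omega_d\,r_c(\Phi)^d\ \ge\ \omega_d\,r_c(\Pi)^d+\frac{0.78^d}{20d}.$$

### 1.3. Scope of the results

The theorems show that the Poisson process is not a worst case for percolation among regular patterns. By Theorem 1.4, this remains so among negatively associated processes, and even among stationary isotropic determinantal ones. We do not claim that the process in Theorem 1.3 is negatively associated, and the dimension needed in Theorem 1.4 is not explicit. In particular, we do not decide the comparison for the Ginibre process or for the planar perturbed lattices simulated in [4].

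Section 2 collects background on point processes and two lemmas. Section 3 counts induced paths and proves Theorem 1.4. Section 4, which can be read independently of Section 3, proves Theorem 1.3. The Appendix estimates two integrals.

## 2. Point processes

### 2.1. Joint intensities and the Poisson process

The joint intensities $\rho^{(k)}$ of a simple point process are defined by the Campbell formula
$$\mathbb E\sum_{\mathbf x\in\Phi^{(k)}}g(\mathbf x)=\int g(\mathbf x)\rho^{(k)}(\mathbf x)\,d\mathbf x .$$
Following [17], we call $\Phi$ *$\alpha$-negatively associated* if, for all $k,l\ge 1$ and almost everywhere,
$$\rho^{(k+l)}(\mathbf x,\mathbf y)\le\rho^{(k)}(\mathbf x)\rho^{(l)}(\mathbf y).$$
For a Poisson process $\eta$ of intensity $\lambda$ we have the Mecke formula [11]
$$\mathbb E\sum_{\mathbf x\in\eta^{(k)}}g(\mathbf x,\eta)=\lambda^k\int\mathbb E\,g(\mathbf x,\eta\cup\mathbf x)\,d\mathbf x .$$
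It also holds for independently marked points, with the added points receiving independent marks.

We shall quote two facts about Poisson percolation.

**(P1)** [14, Chapters 9 and 10]. For $d\ge2$ there is a $\lambda_c\in(0,\infty)$ with the following properties. If $\lambda>\lambda_c$, then $G(\eta,1)$ has an infinite component almost surely. If $\lambda<\lambda_c$, then the component of the origin in $G(\eta\cup\{0\},1)$ has finite mean size.

**(P2)** (Dickson and Heydenreich [7], refining Penrose [13]). Let $t_d=\mathbb P\{\|\xi+\xi'\|\le1\}$, where $\xi,\xi'$ are independent and uniform in the unit ball. As $d\to\infty$,
$$\omega_d\,r_c(\Pi)^d=1+t_d+O\big((16/27)^{d/2}\big). \tag{2.1}$$

Here $t_d$ is the normalized triangle term of the expansion in [7], which for balls is an incomplete beta function. Note that $(16/27)^{1/2}<0.77$.

### 2.2. Some special cases

*Perturbed lattices.* Independently in each cell $z+[0,1)^d$, $z\in\mathbb Z^d$, place a $\mathrm{Bin}(m,1/m)$ number of independent uniform points. The case $m=1$ is the simple perturbed lattice. These processes are sub-Poisson [6] and negatively associated. A uniform random shift makes them stationary without changing $r_c$, and we work with the unshifted versions.

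If $k_z$ of the points $x_1,\dots,x_k$ lie in cell $z$, then
$$\rho^{(k)}(x_1,\dots,x_k)=\prod_z \frac{(m)_{k_z}}{m^{k_z}},$$
where $(m)_j$ is the falling factorial. Thus $\rho^{(1)}\equiv1$. Since $(m)_{i+j}\le(m)_i(m)_j$, the process is $\alpha$-negatively associated.

*The Fermi-sphere process* [15]. This is the determinantal process with $\rho^{(k)}=\det[K(x_i-x_j)]_{i,j\le k}$, where
$$K(z)=\int_{B_0(r_0)}e^{2\pi i z\cdot w}\,dw .$$
It is stationary, isotropic and of unit intensity. It is negatively associated [12], and $\alpha$-negative association is simply Fischer's determinant inequality.

### 2.3. Two technical lemmas

The first lemma is in the spirit of the Boppana–Spencer proof of Janson's inequality [2].

**Lemma 2.1.** *Let $(\mathcal F_l)_{l\ge0}$ be a filtration and let $D_l\in\mathcal F_l$ for $l\ge1$. Suppose that $b,c\ge0$ satisfy*
$$\mathbb P\{D_l\mid\mathcal F_{l-2}\}\ge b,\qquad \mathbb P\{D_{l-1}\cap D_l\mid\mathcal F_{l-3}\}\le c\qquad(l\ge3),$$
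*and that $\gamma:=1-b+4c\in[1/2,1]$. Then the probability that none of $D_1,\dots,D_l$ occurs is at most $\gamma^{l-2}$.*

*Proof.* Let $A_l$ be the event in question and $a_l$ its probability, with $a_0=1$. For $l\ge3$,
$$a_{l-1}-a_l\ \ge\ \mathbb P\{A_{l-2}\cap D_l\}-\mathbb P\{A_{l-3}\cap D_{l-1}\cap D_l\}\ \ge\ b\,a_{l-1}-c\,a_{l-3}.$$
The claim is trivial for $l\le2$. It follows by induction for larger $l$, because $(1-b)\gamma^{l-3}+c\gamma^{l-5}\le\gamma^{l-2}$. ∎

The second lemma concerns random steps in a ball.

**Lemma 2.2.** *Let $\xi_1,\xi_2,\dots$ be independent and uniform in $B_0(r)$, where $1\le\omega_dr^d\le2$. Set $q(z)=\mathbb P\{\|z+\xi_1\|\le r\}$ and $s_d=\mathbb E\,q(\xi_1)^2$.*

(i) *We have $\mathbb E\,q(\xi_1)=t_d$ and $t_d^2\le s_d\le d(3/4)^{d-1}$.*

(ii) *For all large $d$, the sum $\xi_1+\dots+\xi_{3d}$, taken modulo $\mathbb Z^d$, has a density with values in $[1/2,3/2]$.*

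*Proof.* (i) Only the last inequality needs proof. Two balls of radius $r$ with centres at distance $ur$ intersect inside a ball of radius $r\sqrt{1-u^2/4}$. Hence
$$s_d\le d\int_0^1u^{d-1}(1-u^2/4)^d\,du\le d\max_{0\le u\le1}(u-u^3/4)^{d-1}=d(3/4)^{d-1}.$$

(ii) The projection of $\xi_1$ on any line has a unimodal density with maximum $\omega_{d-1}/(\omega_dr)=\sqrt e+o(1)$. Integration by parts gives, for $k\in\mathbb Z^d\setminus\{0\}$ and large $d$,
$$\big|\mathbb E\,e^{2\pi i k\cdot\xi_1}\big|\le\frac{\sqrt e+o(1)}{\pi\|k\|}\le\frac{0.6}{\|k\|}.$$
At most $(3j)^d$ lattice points have $\|k\|_\infty=j$. The nonconstant Fourier coefficients of the sum therefore have total modulus at most
$$\sum_{j\ge1}(3j)^d(0.6/j)^{3d}\le2\cdot0.648^d\le1/2 .\qquad∎$$

## 3. Induced path counts in high dimensions

We measure repulsion by the mean number of neighbours that a point loses, relative to the Poisson case, within the ball of unit volume:
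$$\delta(\Phi):=\int_{[0,1)^d}\int_{B_x(r_0)}\big(1-\rho^{(2)}(x,y)\big)\,dy\,dx .$$

### 3.1. A lower bound for the critical radius

**Theorem 3.1.** *The following holds for all sufficiently large $d$. Let $\Phi$ be a $\mathbb Z^d$-stationary, $\alpha$-negatively associated point process with $\rho^{(1)}\equiv1$. If $\delta(\Phi)\ge0.78^d$, then*
$$\omega_d\,r_c(\Phi)^d\ge1+t_d+\frac{0.78^d}{16d}.$$

**Remark 3.2.** (1) The term $t_d$ has exponential order $(\sqrt3/2)^d$, which is much larger than the gain due to repulsion. We must therefore recover it in full. This is the reason for counting induced paths rather than all paths.

(2) For a lattice, the repulsion felt by a point depends on its position in its cell. We use repulsion only once every $4d$ steps, which gives that position time to become nearly uniform.

*Proof of Theorem 3.1.* Set
$$\delta=0.78^d,\qquad M=4d,\qquad \mu=1+t_d+\frac{\delta}{4M},$$
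and choose $r$ with $\omega_dr^d=\mu$. For large $d$ we have $\mu\le5/4$. We shall show that $G(\Phi,r)$ has no infinite component.

Define
$$\kappa(x,y)=\frac{\delta}{\delta(\Phi)}\big(1-\rho^{(2)}(x,y)\big)\mathbf 1[\|x-y\|\le r_0],\qquad \bar\kappa(z)=\int_{[0,1)^d}\kappa(x,x+z)\,dx .$$
Then $0\le\kappa\le1$ and $\rho^{(2)}\le1-\kappa$. The function $\kappa$ is unchanged when both arguments are shifted by the same lattice vector. With $\xi_i$ as in Lemma 2.2, $\mathbb E\,\bar\kappa(\xi_1)=\delta/\mu$.

Let $N_j$ be the number of induced paths $(X_0,\dots,X_{jM})$ in $G(\Phi,r)$ with $X_0\in[0,1)^d$. By $\alpha$-negative association,
$$\rho^{(jM+1)}(x_0,\dots,x_{jM})\le\prod_{l=1}^j\big(1-\kappa(x_{lM-1},x_{lM})\big). \tag{3.1}$$

To integrate this bound, let $Y_0$ be uniform in $[0,1)^d$ and put $Y_i=Y_{i-1}+\xi_i$. Let $U_1,U_2,\dots$ be uniform in $[0,1]$, with $Y_0$, the $\xi_i$ and the $U_l$ all independent. Introduce the events
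$$T_i=\{\|\xi_{i-1}+\xi_i\|\le r\}\quad(i\ge2),\qquad V_l=\{U_l<\kappa(Y_{lM-1},Y_{lM})\},$$
with $T_1=\varnothing$, and set
$$D_l=V_l\cup\bigcup_{(l-1)M<i\le lM}T_i .$$
In an induced path, consecutive points are within distance $r$, while points two steps apart are not. Keeping only these constraints, the Campbell formula and (3.1) give
$$\mathbb EN_j\le\mu^{jM}\,\mathbb P\{\text{none of }D_1,\dots,D_j\text{ occurs}\}. \tag{3.2}$$

We shall apply Lemma 2.1, with $\mathcal F_l$ generated by $Y_0$, $\xi_1,\dots,\xi_{lM}$ and $U_1,\dots,U_l$. Let $I$ be any set of $3d$ indices strictly between $(l-1)M$ and $lM$. Let $\mathcal G$ be generated by all of the variables except $U_l$ and $(\xi_i)_{i\in I}$. Lemma 2.2(ii) gives
$$\tfrac12\bar\kappa(\xi_{lM})\le\mathbb P\{V_l\mid\mathcal G\}\le\tfrac32\bar\kappa(\xi_{lM}). \tag{3.3}$$
In particular, $\mathbb P\{V_l\mid\mathcal F_{l-2}\}\ge\delta/(2\mu)\ge2\delta/5$. Each $T_i$ appearing in $D_l$ has conditional probability $t_d$ given $\mathcal F_{l-2}$.

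Now fix $h\ge0$ and take two distinct events from among the $T_i$ and $V_l$ that make up $D_{h+2}$ and $D_{h+3}$. There are three cases for the conditional probability of their intersection given $\mathcal F_h$.

1. For $T_i$ and $T_{i'}$, it equals $s_d$ if they share a step, and $t_d^2\le s_d$ otherwise.
2. For $V_l$ and $T_i$, choose $I$ to avoid $i-1$ and $i$. By (3.3), it is at most $\frac32\mathbb E[\bar\kappa(\xi_{lM})\mathbf 1_{T_i}]$. The expectation equals $\mathbb E[\bar\kappa(\xi_1)q(\xi_1)]$ if $T_i$ involves $\xi_{lM}$, and $t_d\delta/\mu$ otherwise. By Cauchy–Schwarz and $\bar\kappa\le1$, both are at most $\sqrt{\delta s_d}$.
3. For $V_{l-1}$ and $V_l$, two applications of (3.3) bound it by $\frac94\delta^2$.

Let $\zeta$ be the largest of these bounds. Since $\sqrt{0.78\cdot0.75}<0.77$, Lemma 2.2(i) gives $\zeta=O(0.77^d)$, and so $M^2\zeta=o(\delta)$. By Bonferroni's inequality and the union bound, Lemma 2.1 applies with
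$$b=Mt_d+\tfrac25\delta-(M+1)^2\zeta,\qquad c=(M+1)^2\zeta .$$
For large $d$ this yields $1/2\le\gamma\le1-Mt_d-\delta/3$. Consequently
$$\mu^M\gamma\le\exp\{(Mt_d+\delta/4)-(Mt_d+\delta/3)\}<1,$$
and (3.2) shows that $\mathbb EN_j\to0$.

The graph is locally finite. If a point of $[0,1)^d$ belonged to an infinite component, there would be shortest paths of every length starting from it, and $N_j\ge1$ for all $j$. This has probability zero. The same holds for every lattice cell, so $r_c(\Phi)\ge r$. ∎

### 3.2. Perturbed lattices and determinantal processes

*Proof of Theorem 1.4.* The processes of Section 2.2 are $\mathbb Z^d$-stationary and $\alpha$-negatively associated, with $\rho^{(1)}\equiv1$. By Lemma A.1, they satisfy $\delta(\Phi)\ge0.78^d$ for large $d$. Theorem 3.1 and (2.1) now give
$$\omega_d\,r_c(\Phi)^d-\omega_d\,r_c(\Pi)^d\ge\frac{0.78^d}{16d}-O(0.77^d),$$
which proves the theorem. ∎

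## 4. A sub-Poisson process in every dimension

In a fixed dimension we have no usable expression for $r_c(\Pi)$, so we compare the Poisson process with a small perturbation of itself.

Suppose that each of two locations has at most one neighbour. A point placed at just one of them cannot connect two other points, whereas points placed at both may form a bridge. Making the two locations repel each other therefore increases regularity and can only reduce connectivity.

Throughout this section $d\ge2$, the connection radius is $1$, and $C$ denotes constants that depend only on $d$.

### 4.1. The construction

Let $\eta$ be a Poisson process of intensity $\lambda:=2\lambda_c$. Mark each point *open* with probability $p\in(0,1)$, independently of everything else. Two points are *neighbours* if they are within distance $1$, whatever their marks. Call $(x,y)\in\eta^{(2)}$ a *thin pair* if each of $x$ and $y$ has at most one neighbour in $\eta\setminus\{x,y\}$.

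For a configuration $\phi$, let $g(x,y,\phi)$ be the indicator that $x,y\in B_0(2)$ and that each of $B_x(1)$ and $B_y(1)$ contains at most one point of $\phi$. Define
$$\psi(\eta)=-\sum_{(x,y)\in\eta^{(2)}}g(x,y,\eta\setminus\{x,y\})+2\lambda\sum_{x\in\eta}\int g(x,y,\eta\setminus\{x\})\,dy-\lambda^2\iint g(x,y,\eta)\,dx\,dy .$$
This function is rotation invariant, ignores the marks, and depends only on $\eta\cap B_0(3)$.

It is also bounded. A point that contributes to either sum lies in $B_0(2)$ and has at most two neighbours. A set of diameter at most $1$ contains at most three such points, and finitely many such sets cover $B_0(2)$. Fix $\varepsilon_0\in(0,1]$ with $\varepsilon_0|\psi|\le1/2$.

For a function $F$ of marked configurations, write
$$\Delta_{x,y}F(\eta)=F(\eta)-F(\eta\setminus\{x\})-F(\eta\setminus\{y\})+F(\eta\setminus\{x,y\}).$$
If $F$ is integrable, then
$$\mathbb E[\psi F]=-\mathbb E\sum_{\substack{(x,y)\text{ thin}\\ x,y\in B_0(2)}}\Delta_{x,y}F(\eta). \tag{4.1}$$
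Indeed, by the Mecke formula and the symmetry of $g$, both sides equal
$$-\lambda^2\iint\mathbb E\big[g(x,y,\eta)\,\Delta_{x,y}F(\eta\cup\{x,y\})\big]\,dx\,dy .$$
In particular $\mathbb E\psi=0$, so $1+\varepsilon\psi$ is a probability density for $0\le\varepsilon\le\varepsilon_0$.

Let $\Xi$ be an independent Poisson process of unit intensity. Let $\Xi^*$ consist of those points of $\Xi$ that have no other point of $\Xi$ within distance $6$. The balls $B_c(3)$, $c\in\Xi^*$, are then disjoint. Put $\psi_c(\eta)=\psi(\eta-c)$.

Given $\Xi$, we alter the law of $\eta$ independently in each of these balls, by the density $1+\varepsilon\psi_c$, and leave it unchanged elsewhere. Let $\Phi_{\varepsilon,p}$ be the set of open points of the resulting process. It is simple and invariant under rigid motions. Its restriction to a set involves $\Xi$ only within distance $9$ of that set, so its restrictions to sets more than $18$ apart are independent.

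Fix a cube $\Lambda$, let $\Lambda^+$ be its closed $3$-neighbourhood, and set
$$W=\prod_{c\in\Xi^*\cap\Lambda^+}(1+\varepsilon\psi_c(\eta)),\qquad W_c=\frac{W}{1+\varepsilon\psi_c(\eta)} .$$
The number of factors is bounded in terms of $\Lambda$, and each lies in $[1/2,3/2]$. If $F$ depends only on the open points in $\Lambda$, then $\mathbb EF(\Phi_{\varepsilon,p})=\mathbb E[WF(\eta)]$. Since $W_c$ does not depend on $\eta\cap B_c(3)$, we may apply (4.1), translated to $c$, to the function $W_cF$. This gives
$$\frac{\partial}{\partial\varepsilon}\mathbb EF(\Phi_{\varepsilon,p})=-\mathbb E\sum_{c\in\Xi^*\cap\Lambda^+}W_c\sum_{\substack{(x,y)\text{ thin}\\ x,y\in B_c(2)}}\Delta_{x,y}F(\eta). \tag{4.2}$$

**Lemma 4.1.** *The process $\Phi_{\varepsilon,p}$ lies below the Poisson process of intensity $\lambda p$ in the order $\le_{dcx}$.*

*Proof.* Let $F$ be a directionally convex function of the numbers of open points in finitely many bounded sets, and choose $\Lambda$ to contain these sets. Since $W$ is bounded above and away from zero, $F$ is integrable for one value of $\varepsilon$ if and only if it is integrable for all. Definition 1.2 gives $\Delta_{x,y}F\ge0$, so the derivative in (4.2) is nonpositive. Finally, $\Phi_{0,p}$ is Poisson of intensity $\lambda p$. ∎

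### 4.2. A differential inequality

Call two open points in $\Lambda$ *connected* if they are joined by a path of open points in $\Lambda$. Let $S$ be the number of ordered connected pairs $(a,b)$, with $a=b$ allowed, and set
$$\chi(\varepsilon,p)=\mathbb E\,S(\Phi_{\varepsilon,p}).$$
This is a polynomial in $\varepsilon$ whose coefficients are smooth in $p$. Working with $S$, rather than with a crossing event, avoids any special treatment of the boundary of $\Lambda$.

**Lemma 4.2.** *There is a $C_0=C_0(d)>0$ such that, for all $\Lambda$, $\varepsilon\in[0,\varepsilon_0]$ and $p\in(0,1)$,*
$$\frac{\partial\chi}{\partial\varepsilon}\le0\qquad\text{and}\qquad p\,\frac{\partial\chi}{\partial p}\le3\chi-C_0\frac{\partial\chi}{\partial\varepsilon}.$$

*Proof.* Write $w(\eta)=\mathbb E[W\mid\eta]$. We begin with two properties of this weight.

(a) If $\eta$ and $\eta'$ differ only inside a ball of radius $2$, then $w(\eta)\le Cw(\eta')$. This holds because only boundedly many factors of $W$ are affected.

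(b) For every $x$,
$$\mathbb E\big[W\,\mathbf 1[\Xi^*\cap B_x(1)\ne\varnothing]\mid\eta\big]\ge w(\eta)/C .$$
To see this, let $W'$ be defined like $W$, but from $\Xi\setminus B_x(7)$. The two products differ only in factors with $c\in B_x(13)$, so $1/C\le W/W'\le C$. Consider the event that $\Xi$ has exactly one point in $B_x(7)$ and that this point lies in $B_x(1)$. It has a fixed positive probability, is independent of $(W',\eta)$, and implies $\Xi^*\cap B_x(1)\neq\varnothing$. This proves (b).

*Step 1: the derivative in $\varepsilon$.* Let $R_{x,y}(\eta)$ be the number of ordered pairs $(a,b)$ of points other than $x,y$ that are connected in $\eta$ but not in $\eta\setminus\{x,y\}$. We claim that, for a thin pair,
$$\Delta_{x,y}S\ge R_{x,y}\ge0. \tag{4.3}$$
Consider the contribution of a single pair $(a,b)$, and suppose first that $a,b\notin\{x,y\}$. Once one of $x,y$ is removed, the other has at most one neighbour, and so is not an interior vertex of any self-avoiding path. The connection indicator of $(a,b)$ is therefore the same in $\eta\setminus\{x\}$, $\eta\setminus\{y\}$ and $\eta\setminus\{x,y\}$. These pairs contribute exactly $R_{x,y}$.

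If instead $a=x$, say, then the two terms in which $x$ is removed vanish. The remaining difference is nonnegative by monotonicity. This proves (4.3).

Now define
$$Q=\mathbb E\Big[w(\eta)\sum_{\substack{(x,y)\text{ thin}\\ x\in\Lambda,\ \|x-y\|\le1}}R_{x,y}(\eta)\Big].$$
If $(x,y)$ is a pair in this sum and $c\in B_x(1)$, then $c\in\Lambda^+$ and $x,y\in B_c(2)$. Combining (4.2), (4.3), the bound $W_c\ge\frac23W$ and (b), we obtain
$$-\frac{\partial\chi}{\partial\varepsilon}\ge Q/C\ge0. \tag{4.4}$$

*Step 2: the derivative in $p$.* The weight $w$ ignores the marks. Russo's formula, applied conditionally on the locations of the points, gives
$$p\,\frac{\partial\chi}{\partial p}=\mathbb E\Big[w(\eta)\sum_{y\in\eta}\big(S(\eta)-S(\eta\setminus\{y\})\big)\Big].$$
The inner sum counts triples $(a,b,y)$ such that $a$ and $b$ are connected and $y$ lies on every open path in $\Lambda$ between them.

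For each connected pair fix a shortest such path $a=z_0,\dots,z_n=b$. Then $y=z_i$ for some $i$. The triples with $i\in\{0,1,n\}$ number at most $3S$. For any other triple, put
$$(u,x,y,v)=(z_{i-2},z_{i-1},z_i,z_{i+1}),\qquad H=B_x(1)\cup B_y(1),$$
and let
$$\eta^\flat=(\eta\setminus H)\cup\{u,x,y,v\}.$$
The chosen path is induced, so its only vertices in $H$ are $u,x,y,v$. Hence it survives in $\eta^\flat$. Removing $y$ disconnects $a$ from $b$ in $\eta$, and therefore also in $\eta^\flat$. Since $a,b\notin\{x,y\}$, the pair $(a,b)$ is counted by $R_{x,y}(\eta^\flat)$.

As $H\subset B_x(2)$, property (a) now yields
$$p\,\frac{\partial\chi}{\partial p}\le3\chi+C\,\mathbb E\sum_{(u,x,y,v)}w(\eta^\flat)R_{x,y}(\eta^\flat), \tag{4.5}$$
where the sum is over all induced paths of four open points in $\Lambda$.

*Step 3: the cost of the deletion.* Abbreviate $J_{x,y}=wR_{x,y}$. The processes $\eta\setminus H$ and $\eta\cap H$ are independent, and $\mathbb P\{\eta\cap H=\varnothing\}\ge e^{-2\lambda\omega_d}$. We use the Mecke formula twice, integrating over induced paths in $\Lambda^4$ and taking the added points to be open:
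$$
\begin{aligned}
\mathbb E\sum_{(u,x,y,v)}J_{x,y}(\eta^\flat)
&=(\lambda p)^4\int\mathbb E\,J_{x,y}\big((\eta\setminus H)\cup\{u,x,y,v\}\big)\,du\,dx\,dy\,dv\\
&\le e^{2\lambda\omega_d}(\lambda p)^4\int\mathbb E\big[J_{x,y}(\eta\cup\{u,x,y,v\})\,\mathbf 1[\eta\cap H=\varnothing]\big]\,du\,dx\,dy\,dv\\
&=e^{2\lambda\omega_d}\,\mathbb E\sum_{(u,x,y,v)}J_{x,y}(\eta)\,\mathbf 1\big[\eta\cap H=\{u,x,y,v\}\big].
\end{aligned}
$$
In each nonzero term of the last sum, $(x,y)$ is a thin pair, and it determines $u$ and $v$. The last line is therefore at most $e^{2\lambda\omega_d}Q$. Together with (4.4) and (4.5), this proves the lemma. ∎

### 4.3. The strict inequality

*Proof of Theorem 1.3.* Set
$$\beta=\min\Big\{\frac14,\frac1{4C_0}\Big\},\qquad p(\varepsilon)=\frac12+\beta\Big(\varepsilon-\frac{\varepsilon_0}2\Big),\qquad 0\le\varepsilon\le\varepsilon_0 .$$
Then $3/8\le p(\varepsilon)\le5/8$, and Lemma 4.2 gives
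$$\frac d{d\varepsilon}\chi(\varepsilon,p(\varepsilon))\le\Big(1-\frac{\beta C_0}{p(\varepsilon)}\Big)\frac{\partial\chi}{\partial\varepsilon}+\frac{3\beta}{p(\varepsilon)}\chi\le3\chi .$$
Thus $\chi(\varepsilon_0,p(\varepsilon_0))\le e^3\chi(0,p(0))$.

The process $\Phi_{0,p(0)}$ is Poisson of intensity $\lambda p(0)<\lambda_c$. By (P1) and the Mecke formula, $\chi(0,p(0))\le C\operatorname{vol}(\Lambda)$. So $\Psi:=\Phi_{\varepsilon_0,p(\varepsilon_0)}$ satisfies
$$\mathbb E\,S(\Psi)\le C\operatorname{vol}(\Lambda)\qquad\text{for every cube }\Lambda. \tag{4.6}$$

For $a\in\Psi$, let $n_L(a)$ be the size of the component of $a$ in $G(\Psi\cap B_a(L),1)$. The sum of $n_L(a)$ over those $a$ with $B_a(L)\subset\Lambda$ is at most $S(\Psi)$. Letting $\Lambda$ grow in (4.6) and using stationarity, we find that
$$\mathbb E\sum_{a\in\Psi\cap[0,1)^d}n_L(a)\le C$$
for every $L$. Letting $L\to\infty$ shows that all components of $G(\Psi,1)$ are almost surely finite. Hence $r_c(\Psi)\ge1$.

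By Lemma 4.1, $\Psi$ lies below the Poisson process of intensity $\lambda_1:=\lambda p(\varepsilon_0)>\lambda_c$. By scaling, the critical radius of that Poisson process is $(\lambda_c/\lambda_1)^{1/d}<1$. Dilating both processes by $\lambda_1^{1/d}$ completes the proof. ∎

## Appendix

Here we verify the hypothesis of Theorem 3.1 for the processes of Section 2.2.

**Lemma A.1.** *Let $\Phi$ be the Fermi-sphere process, or the $\mathrm{Bin}(m,1/m)$ perturbed lattice with $m$ fixed. Then $\delta(\Phi)\ge0.78^d$ for all large $d$.*

*Proof.* For the lattice, $1-\rho^{(2)}(x,y)$ equals $1/m$ if $x$ and $y$ share a cell, and vanishes otherwise. Hence
$$m\,\delta(\Phi)=\int_{B_0(r_0)}\prod_{i=1}^d(1-|z_i|)_+\,dz=\mathbb E\Big[\mathbf 1[\|Z\|\le r_0]\prod_{i=1}^d\frac{1-|Z_i|}{f(Z_i)}\Big],$$
where the $Z_i$ are independent with density $f(z)=\frac{11}5(1-|z|)^{17/5}$ on $[-1,1]$. Beta integrals give
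$$\mathbb EZ_1^2=\frac{25}{432}<\frac1{2\pi e},\qquad \mathbb E\log\frac{1-|Z_1|}{f(Z_1)}=\frac6{11}-\log\frac{11}5>-0.244 .$$
Recall that $r_0^2\sim d/(2\pi e)$. By the law of large numbers, with probability tending to one the indicator equals $1$ and the product exceeds $e^{-0.244d}$. Since $e^{-0.244}>0.783$, the claim follows.

For the Fermi-sphere process, $\delta(\Phi)=\int_{B_0(r_0)}K(z)^2\,dz$. Put $\nu=d/2$ and $u=2\pi r_0\|z\|$, and let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. We use the classical facts [16, Chapter 15]
$$K(z)=\Gamma(\nu+1)\Big(\frac2u\Big)^\nu J_\nu(u)=\prod_{i\ge1}\Big(1-\frac{u^2}{j_i^2}\Big),\qquad \sum_{i\ge1}\frac1{j_i^2}=\frac1{4(\nu+1)},\qquad j_1>\nu .$$
On $B_0(r_0)$ we have $u\le(1+o(1))d/e$. For large $d$, therefore, $u^2/j_i^2\le4/e^2+o(1)\le0.55$. Since $\log(1-v)\ge-\frac32v$ on $[0,0.55]$,
$$K(z)^2\ge\exp\Big\{-\frac{3u^2}{4(\nu+1)}\Big\}\ge\exp\Big\{-\Big(\frac3{2e^2}+o(1)\Big)d\Big\}\ge0.81^d .$$
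The ball $B_0(r_0)$ has unit volume, which completes the proof. ∎
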